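\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\begin{document}
\title[Gaps below half the mean spacing]{Gaps below half the mean spacing for Dirichlet $L$-functions of small conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove unconditionally that gaps between zeros of Dirichlet $L$-functions fall below half the mean spacing, by a fixed amount, once the conductor is allowed to be an arbitrarily small power of the height. The Alternative Hypothesis therefore cannot hold uniformly in any such range. For conductors up to $Q=T^{o(1)}$, with $Q$ larger than every power of $\log T$, we obtain normalised gaps of size at most $1/2-(1/4-\varepsilon)\log Q/\log T$. The problem for a single fixed $L$-function remains open.
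\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:results}

Half the mean spacing is a natural barrier in the study of small gaps between zeros of $L$-functions. In this paper we ask how much the $L$-function must be allowed to vary before the barrier can be crossed. For a primitive character $\chi$ of conductor $q$, list the positive ordinates of the zeros of $L(s,\chi)$ with multiplicity as $\gamma_1\le\gamma_2\le\cdots$, and put
$$
g_n(\chi)=\frac{(\gamma_{n+1}-\gamma_n)\log(q\gamma_n)}{2\pi}.
$$
These numbers have mean one. Durkan and Pearce-Crump \cite{DPC} proved that $\liminf_n g_n(\chi)\le1/2$ for each fixed $\chi$. Bondarenko and Heap \cite{BH} obtained the same bound independently for $\zeta(s)$, on the Riemann Hypothesis.

We let the conductor grow slowly with the height. Throughout, $Q=Q(T)$ satisfies
\begin{equation}\label{eq:range}
\frac{\log Q}{\log\log T}\longrightarrow\infty,\qquad Q\le T^{1/100}.
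\end{equation}
There are $\asymp Q^2$ primitive characters with conductor in $(Q,2Q]$. Our first result finds a gap below one half for many of them.

\begin{theorem}\label{thm:many}
There is an absolute constant $\delta_0>0$ with the following property. Fix $0<\delta\le\delta_0$ and let $T$ be sufficiently large. Then at least $Q^{2-5\delta}$ primitive characters with conductor in $(Q,2Q]$ have ordinates $T\le\gamma_n\le\gamma_{n+1}\le2T$ for which
$$
g_n(\chi)\le\frac12-\frac{\delta\log Q}{5\log T}.
$$
\end{theorem}

For $\theta>0$, let $\mu_\theta$ be the lower limit of $g_n(\chi)$ as $\gamma_n\to\infty$, taken over all primitive characters of conductor at most $\gamma_n^\theta$. The choice $Q=T^{\theta/100}$ has the following consequence.

\begin{corollary}\label{cor:theta}
There is an absolute constant $c>0$ such that $\mu_\theta\le1/2-c\theta$ for $0<\theta\le1$.
\end{corollary}

The Alternative Hypothesis, in the form studied by Lagarias and Rodgers \cite{LR}, asks that normalised gaps lie within $o(1)$ of the positive multiples of $1/2$. By Corollary~\ref{cor:theta}, there is no $\theta>0$ for which this holds uniformly for conductors up to $\gamma_n^\theta$. As in \cite{DPC}, a multiple zero or a pair of zeros off the critical line counts as a gap of length zero.

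If one gap is enough, we can make the constant explicit.

\begin{theorem}\label{thm:quarter}
Suppose in addition that $Q=T^{o(1)}$. Fix $\varepsilon>0$ and let $T$ be sufficiently large. Then some primitive character of conductor at most $2Q$ has ordinates $T^{1/5}\le\gamma_n\le\gamma_{n+1}\le T^2$ for which
$$
g_n(\chi)\le\frac12-\left(\frac14-\varepsilon\right)\frac{\log Q}{\log T}.
$$
Under the Generalised Riemann Hypothesis, the ordinates may be taken in $[T,2T]$.
\end{theorem}

These results fall short of proving $\liminf_n g_n(\chi)<1/2$ for a fixed character. Our characters depend on $T$, and the gain in Corollary~\ref{cor:theta} disappears as $\theta\to0$.

For $\zeta(s)$, the problem goes back to Montgomery \cite{Montgomery}. On the Riemann Hypothesis, Montgomery and Odlyzko \cite{MO} reached $0.5179$, and the last bound before \cite{DPC,BH} was Inoue's $0.50895$ \cite{Inoue}. Lagarias and Rodgers \cite{LR} showed that the known band-limited correlations cannot give a constant below $1/2$. Conrey and Iwaniec \cite{CI} showed that sufficiently many zeta gaps of normalised size at most $\frac12(1-1/\sqrt{\log\gamma})$ would give strong effective lower bounds for class numbers. With $Q=\exp(5\sqrt{\log T})$, Theorem~\ref{thm:quarter} supplies a gap of this size for a Dirichlet $L$-function. It gives no new information about class numbers.

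The closest earlier work below one half is that of Conrey, Iwaniec and Soundararajan \cite{CISgaps}. Assuming the Generalised Riemann Hypothesis, they used their asymptotic large sieve \cite{CISsieve} to find gaps below $0.37$ times the mean in the conductor aspect. Pair correlation in that aspect is treated in \cite{CLLR}. In our range the height accounts for almost all of the density of zeros. A margin of order $\log Q/\log T$ is then visible only to a method which reaches $1/2$ exactly for a single character.

Apart from classical tools, we use one recent result, namely OpenAI's theorem \cite{OpenAI} that
\begin{equation}\label{eq:quasi}
L(s,\psi)\ne0\quad\text{for }\operatorname{Re}s>7/8\text{ and every Dirichlet character }\psi.
\end{equation}
The need for an input of this kind is to be expected, since exceptional zeros push gaps towards multiples of $1/2$ \cite{CI}.

\section{Overview of the proof}\label{sec:sketch}

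Fix $0<\delta<v<1$ and set
\begin{equation}\label{eq:parameters}
h=\frac{2\pi}{\log(Q^{2+\delta}T^2)},\qquad
\phi=\frac{h\log(QT)}{2\pi},\qquad Y=Q^{1+v}T.
\end{equation}
Call $\chi$ \emph{separated} if its ordinates in $[T,2T]$, listed with multiplicity, are more than $h$ apart. We must show that many characters are not separated.

Let $M_\chi(y)$ be a normalised, smoothly weighted sum of $\mu(n)\chi(n)n^{-3iT/2}$ over an interval of length about $y/T$ around $y$. For a separated character, a quotient of shifted $L$-functions is essentially bounded by one. This leads to an inequality of the shape
\begin{equation}\label{eq:outline}
\int_{1/2}^Y\sin(\pi\phi+h\log y)\,|M_\chi(y)|^2\,\frac{dy}y\ge0.
\end{equation}
The quotient and the M\"obius identity behind this step are due to Bondarenko and Heap \cite{BH}. The underlying restriction on the shifted logarithmic difference is also the starting point of \cite{DPC}. Both papers use polynomials shorter than $T$, so that only diagonal terms occur. We take $Y>T$ and keep the off-diagonal terms inside $|M_\chi(y)|^2$.

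The sine in \eqref{eq:outline} has integral zero over $[1,Q^{1+\delta}T]$ with respect to $dy/y$, and it is close to $-1$ on $[T,Y]$. To contradict \eqref{eq:outline}, we therefore need only a lower bound for the mean of $|M_\chi(y)|^2$ in the range where off-diagonal terms are present.

We obtain that bound from Parseval's identity. Gauss sums turn the average over characters into an average of an exponential sum over fractions $a/q$. As in Jutila's circle method \cite{Jutila}, short arcs about these fractions cover the circle evenly, except near rationals of small denominator. It remains to show that the M\"obius function has little mass on these major arcs. Following Matom\"aki and Radziwi\l\l\ \cite{MR} and the hybrid version of their method in \cite{KMT}, we extract a prime factor. We then apply \eqref{eq:quasi} to the sum over this prime and the large sieve to the cofactor.

Section~\ref{sec:preliminaries} fixes the notation and collects the analytic tools. Section~\ref{sec:inequality} proves an averaged form of \eqref{eq:outline}. Section~\ref{sec:average} treats the sums over characters, and Section~\ref{sec:major} the major arcs. Both theorems are deduced in Section~\ref{sec:completion}.

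\section{Preliminary lemmas}\label{sec:preliminaries}

Write $\LL=\log T$ and $e(x)=e^{2\pi ix}$. By \eqref{eq:range}, $\LL=Q^{o(1)}$. Along with \eqref{eq:parameters}, fix
$$
0<\eta\le\frac{\min(v,1-v)}{100},\qquad R=Q^\eta,\qquad z=Q^{\eta'},
$$
where $\eta'>0$ is sufficiently small in terms of $\eta$. Implied constants may depend on these fixed parameters unless they are called absolute.

Let $\mathcal Q$ be the set of integers in $(Q,2Q]$ with no prime factor up to $z$. Let $\mathcal F$ be the set of primitive characters with conductor in $\mathcal Q$. Each $q\in\mathcal Q$ has $O(1)$ prime factors, so $\varphi(q)$ and the number of primitive characters modulo $q$ are both $q(1+O(1/z))$. We normalise sums over $\mathcal F$ by
$$
\Phi=\sum_{q\in\mathcal Q}q\gg Q^2/\LL.
$$

A star restricts a sum to reduced residues or to primitive characters. For $b(n)$ supported on an interval of length $K$, the large sieve \cite[Chapter~7]{IK} bounds both
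$$
\sum_{q\le Q_1}\ \sumstar_{a\bmod q}\Big|\sum_nb(n)e(an/q)\Big|^2
\quad\text{and}\quad
\sum_{q\le Q_1}\ \sumstar_{\chi\bmod q}\Big|\sum_nb(n)\chi(n)\Big|^2
$$
by $O((Q_1^2+K)\sum|b(n)|^2)$. Combining the first bound with Gallagher's lemma \cite[Theorem~1]{Gallagher} gives, for $T_1\ge1$,
\begin{equation}\label{eq:hybrid}
\sum_{r\le Q_1}\ \sumstar_{c\bmod r}\int_{-T_1}^{T_1}\Big|\sum_ma_me(cm/r)m^{-it}\Big|^2dt
\ll\sum_m(Q_1^2T_1+m)|a_m|^2.
\end{equation}

Next we define the short sums. Put $U=T/\LL^2$, $\tau=\LL^3/T$ and
$$
W(s)=\exp\left(\frac{(s-1/2-3iT/2)^2}{U^2}\right).
$$
Its Fourier transform on the critical line is
$$
w(u)=\frac1{2\pi}\int_{\mathbb R}W(1/2+it)e^{itu}dt
=\frac U{2\sqrt\pi}\exp\left(\frac{3iTu}2-\frac{U^2u^2}4\right).
$$
Fix a smooth function $0\le\omega\le1$, supported on $[-1,1]$ and equal to one on $[-1/2,1/2]$. Let $k(u)=c_0w(u)\omega(u/\tau)$, where $c_0\asymp U^{-1/2}$ is chosen to make $\|k\|_2=1$. Then $\|k'\|_2\ll T$, and $k-c_0w$ is $O(T^{-100})$ in both the supremum norm and the $L^2$ norm. Set
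$$
b_y(n)=\frac{\mu(n)}{\sqrt n}\,k\left(\log\frac yn\right),
$$
and define
$$
M_\chi(y)=\sum_nb_y(n)\chi(n),\qquad
B_y(\alpha)=\sum_nb_y(n)e(n\alpha),\qquad
D(y)=\sum_n|b_y(n)|^2.
$$
The sequence $b_y$ is supported on an interval of length at most $3\tau y$. For $y\le2Y$ this length is $O(Q^{1+v}\LL^3)$. Hence any sequence $b$ supported on the same interval satisfies
\begin{equation}\label{eq:sieve}
\frac1\Phi\sum_{\chi\in\mathcal F}\Big|\sum_nb(n)\chi(n)\Big|^2
+\frac1\Phi\sum_{q\in\mathcal Q}\ \sumstar_{a\bmod q}\Big|\sum_nb(n)e(an/q)\Big|^2
\ll\LL\sum_n|b(n)|^2.
\end{equation}

\begin{lemma}\label{lem:mellin}
Let $(a_n)$ be finitely supported, let $X\ge1$, and let $\xi\ge T/X$. Then
$$
\int_X^{2X}\!\!\int_{-\xi}^{\xi}\Big|\sum_na_nk\Big(\log\frac yn\Big)e(n\beta)\Big|^2d\beta\,\frac{dy}y
\ll\frac1X\int_{\mathbb R}\Big|\sum_na_nn^{-it}\Big|^2\frac{dt}{1+(t/\xi X)^2}.
$$
\end{lemma}
\begin{proof}
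By duality, it is enough to bound $|\sum_na_nG(n)|^2$, where
$$
G(x)=\int_X^{2X}\Psi_y(x)k\Big(\log\frac yx\Big)\frac{dy}y,\qquad
\Psi_y(x)=\int_{-\xi}^\xi\lambda(y,\beta)e(x\beta)\,d\beta,
$$
and $\iint|\lambda|^2d\beta\,dy/y=1$. The function $G$ is supported on $[X/2,4X]$. Cauchy's inequality in $y$ and Plancherel's theorem in $x$ give $\|G\|_2\le1$ and $\|G'\|_2\ll\xi+T/X\ll\xi$. Thus $g(u)=G(e^u)$ has $\|g\|_2^2\ll1/X$ and $\|g'\|_2^2\ll\xi^2X$. Writing $g(u)=\int\widehat g(t)e^{-itu}dt$, we obtain
$$
\int_{\mathbb R}|\widehat g(t)|^2\left(1+(t/\xi X)^2\right)dt\ll1/X.
$$
Now apply Cauchy's inequality to $\sum_na_nG(n)=\int\widehat g(t)\sum_na_nn^{-it}\,dt$.
\end{proof}

Fix a nonzero smooth function $0\le f\le1$ supported on $[1,2]$, and write
$$
f_P(p)=\frac{\log p}{\log P}f(p/P),\qquad
\Pi_P(\psi,t)=\sum_p\frac{f_P(p)\psi(p)}{p^{1/2+it}}.
$$
For Theorem~\ref{thm:quarter} we shall be able to assume the following condition.
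\begin{equation}\label{eq:local}
\begin{gathered}
\text{For every primitive $\psi$ of conductor at most $2Q$, all zeros of $L(s,\psi)$}\\
\text{with $T^{1/5}\le|\operatorname{Im}s|\le T^2$ lie on the critical line.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:pointwise}
Let $r\le Q$, let $\psi$ be a character modulo $r$, and let $\max(r,2)\le P\le T^{1/2}$. For all real $t$,
\begin{equation}\label{eq:prime}
\Pi_P(\psi,t)\ll\frac{P^{1/2}}{(1+|t|)^{10}}+P^{3/8}\log(T+|t|).
\end{equation}
If \eqref{eq:local} holds, then $\Pi_P(\psi,t)\ll\LL$ for $2T^{1/5}\le|t|\le T^2/2$. Also, for integers $c$, $1\le M\le T^2$ and $|t|\le T$,
\begin{equation}\label{eq:mobius}
\sum_{M/4\le m\le4M}\frac{\mu(m)e(cm/r)}{m^{1/2+it}}\ll rM^{3/8}T^{o(1)}.
\end{equation}
\end{lemma}
\begin{proof}
The primes in $\Pi_P$ exceed $r$, so we may take $\psi$ primitive. The explicit formula and the rapid decay of the Mellin transform of $f$ give
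$$
\Pi_P(\psi,t)\ll\frac{P^{1/2}}{(1+|t|)^{10}}
+\sum_{\rho=\beta+i\gamma}\frac{P^{\beta-1/2}}{(1+|t-\gamma|)^{10}}+\log(T+|t|).
$$
A unit interval at height $x$ contains $O(\log(T+|x|))$ ordinates, so \eqref{eq:prime} follows from \eqref{eq:quasi}. In the second assertion, the pole and all zeros with $\beta>1/2$ are at distance at least $T^{1/5}$ from $1/2+it$, and they contribute $O(1)$.

For \eqref{eq:mobius}, split $m$ into classes modulo $r$. In a class with $(m,r)=d$, write $m=dm'$ and use $\mu(m)=\mu(d)\mu(m')\mathbf1_{(m',d)=1}$. The sum over $m'$ is then an average of sums twisted by characters modulo $r$. Littlewood's argument \cite[\S14.2]{Titchmarsh}, applied in the half-plane \eqref{eq:quasi}, gives $1/L(s,\psi)\ll_\epsilon(r(2+|\operatorname{Im}s|))^\epsilon$ for $\operatorname{Re}s\ge7/8+\epsilon$. By Perron's formula, each class contributes $O(M^{3/8}T^{o(1)})$.
\end{proof}

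\section{Beginning the proof}\label{sec:inequality}

Let $\chi\in\mathcal F$ be separated. The zeros $\rho$ and $1-\overline\rho$ of $L(s,\chi)$ share an ordinate, so every zero with ordinate in $[T,2T]$ is on the critical line. Following \cite{BH}, define
$$
V(s)=\phi+\frac1\pi\int_{-h/2}^{h/2}\frac{L'}L(s+iu,\chi)\,du,\qquad
F(s)=\tan\left(\frac\pi2\Big(V(s)-\frac12\Big)\right),
$$
and put $\vartheta(y)=\frac\pi2(\phi-\frac12)+\frac h2\log y$. The next lemma adapts their argument so that it is uniform in the conductor.

\begin{lemma}\label{lem:quotient}
The function $F$ is holomorphic on the rectangle $1/2\le\operatorname{Re}s\le2$, $5T/4\le\operatorname{Im}s\le7T/4$. It satisfies $|F|^2\le1+C_0h$ there, with $C_0>0$ absolute. On $\operatorname{Re}s=2$ it has a Dirichlet series whose sum of absolute values is $O(1)$, and
\begin{equation}\label{eq:identity}
F(s)\sum_{n\ge1}\frac{\mu(n)\chi(n)\cos\vartheta(n)}{n^s}
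=\sum_{n\ge1}\frac{\mu(n)\chi(n)\sin\vartheta(n)}{n^s}.
\end{equation}
\end{lemma}
\begin{proof}
Let $s=\sigma+it$, with $1/2<\sigma\le2$ and $|t-3T/2|\le T/4+1$. By the Hadamard product and Stirling's formula,
$$
\operatorname{Re}\frac{L'}L(s,\chi)=\sum_\rho\operatorname{Re}\frac1{s-\rho}-\frac12\log(QT)+O(1).
$$
Zeros with ordinate outside $[T,2T]$ contribute $O(\LL/T)$. Let $\nu(x)$ count the ordinates in $[T,2T]$ within $h/2$ of $x$. Integration over $u$ gives
$$
\operatorname{Re}V(s)=\frac1\pi\int_{\mathbb R}\frac{(\sigma-1/2)\nu(x)}{(\sigma-1/2)^2+(t-x)^2}\,dx+O(h).
$$
Since $0\le\nu\le1$, we have $|\operatorname{Re}V-1/2|\le1/2+O(h)$. The formula
$$
|\tan(x+iy)|^2=\frac{\cosh2y-\cos2x}{\cosh2y+\cos2x}
$$
now proves the bound for $\sigma>1/2$.

Write $L_\pm=L(s\pm ih/2,\chi)$. Then $e^{i\pi(V-1/2)}=e^{2i\vartheta(1)}L_+/L_-$, and therefore
$$
F=\frac1i\cdot\frac{e^{i\vartheta(1)}/L_--e^{-i\vartheta(1)}/L_+}{e^{i\vartheta(1)}/L_-+e^{-i\vartheta(1)}/L_+}.
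$$
Thus $F$ is meromorphic, and the bound just proved excludes poles on the left edge. Expanding $1/L_\pm$ gives \eqref{eq:identity}. Finally, on $\operatorname{Re}s=2$ the Dirichlet series of $V-\phi$ has sum of absolute values $O(h)$. We may substitute it into the Taylor series of the tangent about $\frac\pi2(\phi-\frac12)$.
\end{proof}

Define
\begin{equation}\label{eq:kappa}
\kappa(y)=(1+C_0h)\cos^2\vartheta(y)-\sin^2\vartheta(y)=\sin(\pi\phi+h\log y)+O(h).
\end{equation}
Let $\mathcal X$ be the set of characters in $\mathcal F$ which are not separated, and put
$$
m(y)=\frac1\Phi\sum_{\chi\in\mathcal F\setminus\mathcal X}|M_\chi(y)|^2.
$$

\begin{proposition}\label{prop:inequality}
We have $\displaystyle\int_{1/2}^Y\kappa(y)m(y)\,\frac{dy}y\ge-o(1)$.
\end{proposition}
\begin{proof}
Set $N=Ye^\tau$. For a separated character $\chi$, let
$$
A(s)=\sum_{n\le N}\frac{\mu(n)\chi(n)\cos\vartheta(n)}{n^s},\qquad
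Z(y)=\frac{c_0}{2\pi}\int_{5T/4}^{7T/4}(FAW)(1/2+it)\,y^{it}\,dt,
$$
and write
$$
C_\chi(y)=\sum_{n\le N}b_y(n)\chi(n)\cos\vartheta(n),\qquad
S_\chi(y)=\sum_{n\le N}b_y(n)\chi(n)\sin\vartheta(n).
$$
By Lemma~\ref{lem:quotient} and two applications of Plancherel's theorem,
\begin{align*}
\int_0^\infty|Z(y)|^2\frac{dy}y
&\le(1+C_0h)\frac{c_0^2}{2\pi}\int_{\mathbb R}|(AW)(1/2+it)|^2dt\\
&=(1+C_0h)\int_{1/2}^{Ye^{2\tau}}|C_\chi(y)|^2\frac{dy}y+O(T^{-10}).
\end{align*}

On $\operatorname{Re}s=2$ we have $FA=\sum d_nn^{-s}$ with $\sum|d_n|n^{-2}\ll1$. By \eqref{eq:identity}, $d_n=\mu(n)\chi(n)\sin\vartheta(n)$ for $n\le N$. For $1/2\le y\le Y$, move the integral defining $Z(y)$ to $\operatorname{Re}s=2$ and extend it to the whole line. The horizontal sides and the added tails are negligible, because $W$ has Gaussian decay and is already $O(e^{-\LL^4/16})$ at the ends of the segment. Integrating term by term, we find
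$$
Z(y)=c_0\sum_n\frac{d_n}{\sqrt n}\,w\Big(\log\frac yn\Big)+O(T^{-50})=S_\chi(y)+O(T^{-50}).
$$
In the last step, the terms with $|\log(y/n)|>\tau/2$ are negligible by the decay of $w$, and all the others have $n\le N$. Hence
\begin{equation}\label{eq:single}
\int_{1/2}^Y|S_\chi(y)|^2\frac{dy}y\le(1+C_0h)\int_{1/2}^{Ye^{2\tau}}|C_\chi(y)|^2\frac{dy}y+O(T^{-10}).
\end{equation}

Sum \eqref{eq:single} over $\mathcal F\setminus\mathcal X$ and divide by $\Phi$. By \eqref{eq:sieve}, the range $Y\le y\le Ye^{2\tau}$ contributes
$$
\ll\LL\sum_{|\log(n/Y)|\le3\tau}\frac1n\ll\tau\LL.
$$
For $y\le Y$ the restriction $n\le N$ is redundant, and $\vartheta(n)=\vartheta(y)+O(\tau)$ on the support of $b_y$. By \eqref{eq:sieve} and Cauchy's inequality, the averages of $|S_\chi(y)|^2$ and $|C_\chi(y)|^2$ are $m(y)\sin^2\vartheta(y)$ and $m(y)\cos^2\vartheta(y)$, with errors $O(\tau\LL D(y))$. These errors integrate to $O(\tau\LL^2)=o(1)$.
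\end{proof}

\section{Averaging over the characters}\label{sec:average}

In this section and the next, $T/\LL^4\le X\le Y/2$ and $X\le y\le2X$. Put
$$
\Delta=\frac T{X\LL^5},\qquad R_X=\frac{R^2X}{QT}\le Q^{v+2\eta},
$$
and define the major arcs in $\mathbb R/\mathbb Z$ by
$$
\mathfrak M_X=\bigcup_{1\le r\le R_X}\ \bigcup_{(c,r)=1}
\left\{\alpha:\Big|\alpha-\frac cr\Big|\le\frac{R^3}{rQ}\right\}.
$$
This set is empty when $X<QT/R^2$. We first show that the fractions with denominator in $\mathcal Q$ cover its complement evenly.

\begin{lemma}\label{lem:cover}
If $\alpha\notin\mathfrak M_X$, then at least $(1-\eta)2\Delta\Phi$ reduced fractions $a/q$ with $q\in\mathcal Q$ satisfy $|\alpha-a/q|\le\Delta$.
\end{lemma}
\begin{proof}
Write $E=Q^2\Delta$. We count points of the lattice
$$
\Gamma=\left\{\Big(\frac qQ,\frac{q\alpha-a}{Q\Delta}\Big):q,a\in\mathbb Z\right\},
$$
of covolume $1/E$, in the region $1<x_1\le2$, $|x_2|\le x_1$, of area $3$. A nonzero vector of length at most $R/E$ would give integers $r,c$, not both zero, with $|r|\le R/(Q\Delta)\le R_X$ and $|r\alpha-c|\le R/Q$. Then $r\ne0$ and $\alpha\in\mathfrak M_X$. So the first minimum of $\Gamma$ exceeds $R/E$, and by Minkowski's theorem the second is $O(1/R)$.

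For $d\le R^{1/2}$, the sublattice defined by $d\mid q$ has covolume $d/E$ and second minimum $O(d/R)$. It therefore has $3E/d+O(E/R)$ points in the region. By the fundamental lemma of the sieve \cite[Lemma~6.3]{IK}, with level $R^{1/2}$, the number of points with $q\in\mathcal Q$ is
$$
3E\prod_{p\le z}\Big(1-\frac1p\Big)\left(1+O(e^{-\eta/2\eta'})\right)+O(ER^{-1/2}).
$$
The same lemma gives $\Phi=\frac32Q^2\prod_{p\le z}(1-1/p)\,(1+O(e^{-\eta/2\eta'})+o(1))$. The implied constants in both formulas are absolute.

It remains to discard points with $(a,q)=d>1$, for which $z<d\le2Q$. Division by $d$ gives a nonzero vector of $\Gamma$ of length $O(1/d)$, and there are $O(E/d^2+E/(dR))$ of these. In total we discard $O(E/z+E\LL/R)=o(\Delta\Phi)$ points. The lemma follows if $\eta'$ is small enough.
\end{proof}

\begin{proposition}\label{prop:lower}
For large $T$,
$$
\frac1\Phi\sum_{\chi\in\mathcal F}|M_\chi(y)|^2\ge(1-2\eta)D(y)-\int_{\mathfrak M_X}|B_y(\alpha)|^2d\alpha.
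$$
\end{proposition}
\begin{proof}
Omit $y$ from the notation. The sequence $b$ is supported on an interval of length $K\ll X\LL^3/T$. For $q\in\mathcal Q$,
$$
\sumstar_{a\bmod q}|B(a/q)|^2=\frac1{\varphi(q)}\sum_{\chi\bmod q}\Big|\sumstar_{a\bmod q}\overline\chi(a)B(a/q)\Big|^2.
$$
By the evaluation of Gauss sums, a primitive character contributes $q|M_\chi|^2/\varphi(q)$.

An imprimitive character factors through $l=q/p$ for some prime $p\mid q$. The characters factoring through $l$ contribute the squared norm of the function obtained by averaging $B(a/q)$ over reduced residues $a$ in each class $a_0$ modulo $l$. Write $B^{(p)}(\alpha)=\sum_mb(pm)e(m\alpha)$. This average is $B^{(p)}(a_0/l)$ if $p\mid l$. Otherwise it is
$$
\frac{pB^{(p)}(a_0/l)-B(\overline pa_0/l)}{p-1},\qquad p\overline p\equiv1\pmod l.
$$
By the large sieve, the imprimitive characters to all moduli in $\mathcal Q$ thus contribute
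\begin{align*}
&\ll\sum_{z<p\le2Q}\ \sum_{l\le2Q/p}\ \sumstar_{a\bmod l}\Big(p|B^{(p)}(a/l)|^2+\frac1p|B(a/l)|^2\Big)\\
&\ll\sum_{z<p\le2Q}\left(\frac{Q^2+K}p\sum_{p\mid n}|b(n)|^2+\Big(\frac{Q^2}{p^3}+\frac Kp\Big)D\right)
\ll\LL\Big(\frac{Q^2}z+K\Big)D.
\end{align*}
This is $o(\Phi D)$. Using \eqref{eq:sieve} to remove the factor $q/\varphi(q)$, we obtain
\begin{equation}\label{eq:additive}
\frac1\Phi\sum_{\chi\in\mathcal F}|M_\chi|^2=\frac1\Phi\sum_{q\in\mathcal Q}\ \sumstar_{a\bmod q}|B(a/q)|^2+o(D).
\end{equation}

For $|\beta|\le\Delta$, the coefficients of $e(-y\beta)B(\alpha+\beta)-B(\alpha)$ are $O(K\Delta|b(n)|)=O(\LL^{-2}|b(n)|)$. By \eqref{eq:sieve}, replacing $a/q$ by $a/q+\beta$ changes the right side of \eqref{eq:additive} by $O(D/\LL)$. Average over $|\beta|\le\Delta$ and apply Lemma~\ref{lem:cover}. The result is at least
$$
(1-\eta)\int_{\alpha\notin\mathfrak M_X}|B(\alpha)|^2d\alpha-o(D).
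$$
Since $\int_0^1|B|^2=D$, the proposition follows.
\end{proof}

Proposition~\ref{prop:inequality} involves only the separated characters. The following bound shows that a small set of other characters cannot account for the lower bound just proved.

\begin{lemma}\label{lem:second}
Let $I_\chi=\int_X^{2X}|M_\chi(y)|^2dy/y$. Then $\sum_{\chi\in\mathcal F}I_\chi^2\ll Q^{2+2v+o(1)}$.
\end{lemma}
\begin{proof}
Opening the square gives
$$
I_\chi=O(1)+\sum_{0<|j|\le K}I_{\chi,j},\qquad
I_{\chi,j}=\sum_{X/2\le n\le4X}c_j(n)\chi(n)\overline\chi(n+j),
$$
where $K\ll Q^{1+v}\LL^3$, and the coefficients $c_j(n)\ll1/X$ do not depend on $\chi$. Fix $j\ne0$ and let $u_\chi$ be the vector with entries $\chi(n)\overline\chi(n+j)$.

Suppose that $\chi,\chi'$ and $\chi\overline{\chi'}$ have conductors $q,q'$ and $l$. For a primitive character $\psi$ modulo $p^e$, the complete sum of $\psi(n)\overline\psi(n+j)$ is the Ramanujan sum modulo $p^e$ at $j$, and so has modulus at most $(j,p^e)$. The Chinese remainder theorem gives
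$$
|\langle u_\chi,u_{\chi'}\rangle|\ll X(j,l)/l+Q^2.
$$
Given $\chi,q'$ and $l$, there are at most $(l,q')$ choices of $\chi'$, because any two differ by a character modulo $(l,q')$. Put $d=(q,q')$. Since $q\mid[l,q']$ and $l\mid[q,q']$, we have
$$
(l,q')/l\le d/q,\qquad(j,l)\le(j,q)(j,q'/d).
$$
There are $Q^{o(1)}$ values of $l$ for each $q'$. As $Q^4\le X$, it follows that
$$
\sum_{\chi'\in\mathcal F}|\langle u_\chi,u_{\chi'}\rangle|
\ll XQ^{o(1)}(j,q)\sum_{d\mid q}\frac dq\sum_{d'\le2Q/d}(j,d')+Q^4
\ll XQ^{o(1)}(j,q).
$$
Selberg's form of Bessel's inequality \cite[Chapter~1]{Topics} states that
$$
\sum_i\frac{|\langle c,u_i\rangle|^2}{\sum_{i'}|\langle u_i,u_{i'}\rangle|}\le\|c\|^2.
$$
It yields $\sum_\chi|I_{\chi,j}|^2/(j,q)\ll Q^{o(1)}$. Now use Cauchy's inequality in $j$, together with $\sum_{0<|j|\le K}(j,q)\ll KQ^{o(1)}$, to obtain $\sum_\chi I_\chi^2\ll Q^2+K^2Q^{o(1)}$.
\end{proof}

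\section{Estimating the major arcs}\label{sec:major}

Set
$$
J_X=\int_X^{2X}\int_{\mathfrak M_X}|B_y(\alpha)|^2d\alpha\,\frac{dy}y.
$$

\begin{proposition}\label{prop:major}
The following estimates hold uniformly in $X$.
\begin{enumerate}
\item[(i)] If $v\le1/5$, then $J_X\le C_1/\log(1/2v)+o(1)$, with $C_1$ absolute.
\item[(ii)] If $Q=T^{o(1)}$ and \eqref{eq:local} holds, then $J_X=o(1)$ for every fixed $v<1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $\mathfrak M_X$ is nonempty, so that $X\ge T$. Take $(P_1,P_2)=(Q^{2v},Q)$ in case (i) and $(P_1,P_2)=(Q,T^{1/2})$ in case (ii). In both cases $R_X\le P_1\le Q$. Let $P$ run through the powers of two in $[P_1,P_2]$, and put
$$
\varpi(p)=\sum_Pf_P(p),\qquad H=\sum_p\frac{\varpi(p)}p,\qquad
a(n)=-\frac1H\sum_{n=pm}\varpi(p)\mu(m).
$$
Then $0\le\varpi\le2$, and the prime number theorem gives $H\asymp\log(\log P_2/\log P_1)$ with absolute constants.

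If $p$ divides $n$ exactly once, then $-\mu(n/p)=\mu(n)$. Hence
$$
|a(n)-\mu(n)|\le\frac1H\Big|\sum_{p\mid n}\varpi(p)-H\Big|+\frac1H\sum_{p^2\mid n}\varpi(p).
$$
The Tur\'an--Kubilius inequality gives $\sum_{n\le4X}|a(n)-\mu(n)|^2\ll X/H$. By Parseval's identity on the whole circle, $J_X\le2J_X'+O(1/H)$ with an absolute constant, where $J_X'$ is defined with $a$ in place of $\mu$. It is therefore enough to prove that $J_X'=o(1)$.

Separate the values of $P$ by Cauchy's inequality, and divide the denominators into ranges $r_0\le r<2r_0$, $r\le R_X$. This costs a power of $\LL$, so it suffices to save a fixed power of $Q$ for each pair $P,r_0$. Put
$$
M=\frac XP,\qquad T_0=\frac{R^3X}{r_0Q},\qquad
A(\alpha,t)=\sum_{M/4\le m\le4M}\frac{\mu(m)e(m\alpha)}{m^{1/2+it}}.
$$
This range of $m$ includes every factorisation $n=pm$ with $f_P(p)\ne0$ and $X/2\le n\le4X$. We apply Lemma~\ref{lem:mellin} on the arc about $c/r$, with $\xi=T_0/X\ge T/X$. The Dirichlet polynomial which appears is
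$$
\sum_p\frac{f_P(p)}{p^{1/2+it}}A(pc/r,t).
$$
Since $p>r$, this is a convolution on $(\mathbb Z/r\mathbb Z)^\times$, and its eigenvalues are the numbers $\Pi_P(\psi,t)$. Let $\Pi(t)$ be the largest of their absolute values for $r\le R_X$. We must bound
\begin{equation}\label{eq:piece}
\frac1X\int_{\mathbb R}\Pi(t)^2\sum_r\ \sumstar_{c\bmod r}|A(c/r,t)|^2\frac{dt}{1+(t/T_0)^2}.
\end{equation}

For $|t|\le2T^{1/5}$, we use \eqref{eq:prime} and \eqref{eq:mobius}. Since $X\ge T$ and $M\ge T^{1/2}$, this range contributes
$$
\ll\frac{Q^4M^{3/4}T^{o(1)}}X\left(P^{3/4}T^{1/5}+P\right)
=Q^4T^{o(1)}\left(X^{-1/4}T^{1/5}+M^{-1/4}\right)\ll T^{-1/200}.
$$
For larger $|t|$, \eqref{eq:prime} gives $\Pi(t)^2\ll P^{3/4}\log^2(T+|t|)$. We apply \eqref{eq:hybrid} on $|t|\le T_0$ and on dyadic ranges beyond it, noting that
$$
r_0^2T_0/X=R^3r_0/Q\le Q^{v-1+5\eta}.
$$
In case (i), the rest of \eqref{eq:piece} is therefore
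$$
\ll\LL^2P^{3/4}\left(Q^{v-1+5\eta}+P^{-1}\right)\ll\LL^2\left(Q^{-1/25}+Q^{-v/2}\right).
$$
In case (ii), Lemma~\ref{lem:pointwise} gives $\Pi(t)\ll\LL$ for $2T^{1/5}\le|t|\le T^2/2$. This range contributes $O(\LL^2(Q^{v-1+5\eta}+Q^{-1}))$. Since $r_0T_0\le X\le T^{1.02}$, the range $|t|>T^2/2$ contributes
$$
\ll\frac{\LL^2P^{3/4}T_0^2}X\left(\frac{r_0^2}{T^2}+\frac M{T^4}\right)\ll T^{-1/2}.
$$
Each of these bounds saves a fixed power of $Q$, as required.
\end{proof}

\section{Completing the proof}\label{sec:completion}

Let $J$ be the supremum of $J_X$ over $T/\LL^4\le X\le Y/2$.

\begin{proposition}\label{prop:final}
If $|\mathcal X|\le Q^{2-2v-\eta}$, then
\begin{equation}\label{eq:final}
\frac{v-\delta}2\le4\eta+2vJ+o(1).
\end{equation}
\end{proposition}
\begin{proof}
We compare $m(y)$ with $D(y)$ in Proposition~\ref{prop:inequality}. Choose $Y_0\in[T/\LL^4,2T/\LL^4)$ so that $Y/Y_0$ is a power of two.

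For $y\le Y_0$, the support of $b_y$ contains at most one integer. Thus $|M_\chi(y)|^2=\sum_{(n,q)=1}|b_y(n)|^2$. For $q\in\mathcal Q$, the integers $n\le T$ with $(n,q)>1$ have reciprocal sum $O(\LL/z)$. It follows that
\begin{equation}\label{eq:short}
\int_{1/2}^{Y_0}|m(y)-D(y)|\frac{dy}y\ll\LL\left(\frac1z+\frac{|\mathcal X|}\Phi\right)=o(1).
\end{equation}

For $Y_0\le y\le Y$, the bound $Q\le T^{1/100}$ gives
\begin{equation}\label{eq:angle}
1.48\pi\le\pi\phi+h\log y\le1.52\pi.
\end{equation}
In particular, $-1\le\kappa(y)\le0$. Divide $[Y_0,Y]$ into intervals $[X,2X]$. On each of them, Proposition~\ref{prop:lower} implies
$$
\kappa(y)m(y)\le\kappa(y)D(y)+2\eta D(y)+\int_{\mathfrak M_X}|B_y(\alpha)|^2d\alpha+\frac1\Phi\sum_{\chi\in\mathcal X}|M_\chi(y)|^2.
$$
We integrate the last three terms. The first gives at most $4\eta\log Q$, since
$$
\int_{Y_0}^YD(y)\frac{dy}y\le\log(Y/Y_0)+O(1)\le2\log Q.
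$$
The major arcs are nonempty for at most $(v+2\eta)\log Q/\log2+1\le2v\log Q$ of the intervals, so the second gives at most $2vJ\log Q$. By Cauchy's inequality and Lemma~\ref{lem:second}, the third gives
$$
\ll\LL\Phi^{-1}|\mathcal X|^{1/2}Q^{1+v+o(1)}=o(1).
$$
Together with \eqref{eq:short} and Proposition~\ref{prop:inequality}, this proves
\begin{equation}\label{eq:comparison}
-\int_{1/2}^Y\kappa(y)D(y)\frac{dy}y\le(4\eta+2vJ)\log Q+o(1).
\end{equation}

To evaluate the integral, use \eqref{eq:kappa}, the normalisation of $k$, and partial summation with $\sum_{n\le x}\mu(n)^2/n=(6/\pi^2)\log x+O(1)$. We obtain
\begin{align*}
\int_{1/2}^Y\kappa(y)D(y)\frac{dy}y
&=\sum_{n\le Y}\frac{\mu(n)^2}n\sin(\pi\phi+h\log n)+O(1)\\
&=\frac6{\pi^2}\int_1^Y\sin(\pi\phi+h\log y)\frac{dy}y+O(1).
\end{align*}
At $y=Q^{1+\delta}T$ the argument of the sine is $2\pi-\pi\phi$, by \eqref{eq:parameters}. The integral up to this point therefore vanishes. The remaining interval has logarithmic length $(v-\delta)\log Q$, and on it the sine is below $-0.99$ by \eqref{eq:angle}. So the left side of \eqref{eq:comparison} is at least $\frac12(v-\delta)\log Q$ for large $T$. Division by $\log Q$ proves \eqref{eq:final}.
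\end{proof}

Every $\chi\in\mathcal X$ has consecutive ordinates in $[T,2T]$ at distance at most $h$. For this pair,
\begin{equation}\label{eq:gap}
g_n(\chi)\le\frac{\log(4QT)}{\log(Q^{2+\delta}T^2)}
=\frac12-\frac{\delta\log Q-\log16}{4\log T+(4+2\delta)\log Q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Choose $0<\delta_0\le1/10$ with $C_1/\log(1/4\delta_0)<1/10$. For $\delta\le\delta_0$, take $v=2\delta$ and $\eta=\delta/100$. Proposition~\ref{prop:major}(i) gives $J\le1/10$ for large $T$. The right side of \eqref{eq:final} is then at most $0.44\delta+o(1)$, while the left side is $\delta/2$. Hence $|\mathcal X|>Q^{2-2v-\eta}\ge Q^{2-5\delta}$. The denominator on the right of \eqref{eq:gap} is at most $4.06\log T$, so each character in $\mathcal X$ has a gap of the required size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
We may take $\varepsilon<1/4$. Suppose first that \eqref{eq:local} fails. After conjugating the character if necessary, we have a zero $\rho$ off the critical line with ordinate in $[T^{1/5},T^2]$. The zeros $\rho$ and $1-\overline\rho$ give a gap of length zero, which proves the theorem in this case.

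Otherwise, take $\delta=1-\varepsilon$, $v=1-\varepsilon/2$ and $\eta=\varepsilon/200$. Proposition~\ref{prop:major}(ii) gives $J=o(1)$, so \eqref{eq:final} fails for large $T$ and $\mathcal X$ is nonempty. Since $\log Q=o(\log T)$, \eqref{eq:gap} gives ordinates in $[T,2T]$ with
$$
g_n(\chi)\le\frac12-\left(\frac{1-\varepsilon}4-o(1)\right)\frac{\log Q}{\log T}.
$$
Under the Generalised Riemann Hypothesis, only this second case occurs.
\end{proof}

\end{document}
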